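\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\arr}{arr}
\DeclareMathOperator{\States}{States}
\DeclareMathOperator{\ASEP}{ASEP}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\cyc}{cyc}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\car}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\eps}{\varepsilon}

\title{Cylindric rhombic tableaux and parking on a ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Mandelshtam and Williams used cylindric rhombic tableaux to compute the stationary distribution of the two-species asymmetric simple exclusion process on a ring, as well as the Macdonald polynomials $E_\lambda$ and $P_\lambda$ for partitions $\lambda$ with parts at most $2$. In this article we give a short proof of both formulas. We read a tableau as the record of cars parking at random on a circular road. The outcome does not depend on which car moves first, and this yields two local relations from which the formulas follow. The proof uses no matrices and no recurrence for the tableaux.
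\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The asymmetric simple exclusion process (ASEP) goes back to \cite{MGP, Spitzer}. On a ring, its stationary distribution is uniform when there is one species of particle, but in general not when there are two. Derrida, Janowsky, Lebowitz and Speer \cite{DJLS} wrote the two-species probabilities as traces of products of infinite matrices, and Cantini, de Gier and Wheeler \cite{CGW} deformed such traces into Macdonald polynomials. Corteel, Mandelshtam and Williams \cite{CMW} then gave formulas in terms of \emph{cylindric rhombic tableaux}, both for the probabilities and for the Macdonald polynomials indexed by partitions in $\{0,1,2\}^n$. They commute one matrix around the trace indefinitely to obtain a recurrence indexed by partial permutations, match it with a recurrence for tableaux, and conclude by the theorems of \cite{DJLS} and \cite{CGW}.

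In this article we prove these two formulas, Theorems \ref{thm:asep} and \ref{thm:mac}, directly. Each coefficient of the generating function of the tableaux is a weighted probability that some cars on a circular road park in prescribed spaces. Since any car may be moved first, one can read off how this quantity changes when two neighboring letters are exchanged or the word is rotated. Each theorem then takes one short computation. The proof of Theorem \ref{thm:asep} uses only elementary probability. It includes the case with no light particles and the case $t=1$, in which the traces of \cite{CMW} diverge. For Theorem \ref{thm:mac} we quote only the standard characterizations of $E_\lambda$ and $P_\lambda$.

The closest earlier work concerns multiline queues, which were introduced for $t=0$ by Ferrari and Martin \cite{FM}. Martin \cite{Martin} treated general $t$, starting from the matrix product solution of \cite{PEM}. Corteel, Mandelshtam and Williams \cite{CMW-MLQ} added the variables $q,x_1,\dots,x_n$ and verified the Hecke exchange relations by a combinatorial induction. Aggarwal, Nicoletti and Petrov \cite{ANP} derived Martin's theorem from the Yang--Baxter equation, and Kuniba, Okado and Scrimshaw \cite{KOS} identified sums of queue weights with traces of $t$-oscillators. These papers allow any number of species, while we treat only two. They concern queues, and a further translation is needed to reach the tableaux; see \cite[Section 7]{CMW}.

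\begin{remark}
Several ingredients below are known, although we prove them here. The parking rule is Martin's rule for serving a queue, and its description by coin tosses appears, for $q=1$, in \cite[Section 1]{CMW-MLQ}. That the order of service is irrelevant is known from \cite{Martin} and \cite[Lemma 2.1]{CMW-MLQ}. We prove this by the usual commutation argument for abelian models \cite{Newman, DF}; see \cite{Nadeau} for other abelian parking rules. Relation \eqref{eq:swap} is that of the $t$-oscillator algebra, and our elements $X_a(x)$ are formal versions of the matrices in \cite{CGW}. The telescoping sum in Section \ref{sec:asep} comes from \cite{DEHP, DJLS}, and the passage from exchange relations to Macdonald polynomials follows \cite{KT, CGW, CMW-MLQ}. Our contribution is to read the tableaux as records of the parking process (Lemma \ref{lem:tab}), and to take the oscillator relations from that process (Lemma \ref{lem:rel}), so that no representation of them is needed.
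\end{remark}

\section{The two-species ASEP}

Throughout, $k,r,\ell$ are nonnegative integers with sum $n$, and $\States(k,r,\ell)$ is the set of rearrangements of the word $2^\ell1^r0^k$. The letters $2$, $1$ and $0$ stand for heavy particles, light particles and holes. We write $\Pos_a=\Pos_a(\mu)=\{i : \mu_i=a\}$.

\begin{defn}
Fix $0\le t\le 1$. Put $\rho(a,b)=t$ if $a>b$, and $\rho(a,b)=1$ otherwise. The Markov chain $\ASEP(k,r,\ell)$ on $\States(k,r,\ell)$ moves from $\mu$ by choosing $i\in\{1,\dots,n\}$ uniformly and exchanging $\mu_i$ and $\mu_{i+1}$ with probability $\rho(\mu_i,\mu_{i+1})$. Indices are taken modulo $n$.
\end{defn}

\section{Steady state probabilities from cylindric rhombic tableaux}

In this section we recall the tableaux of \cite{CMW} and state the first theorem.

\begin{defn}[Cylindric rhombic tableau]
The \emph{diagram} of $\mu\in\States(k,r,\ell)$ has a row labeled $i$ for each $i\in\Pos_0$, and a column labeled $j$ for each $j\in\Pos_1\cup\Pos_2$. Row labels increase downward, column labels increase leftward, and the left and right borders are glued. The tiles of column $j$ are squares if $\mu_j=2$ and rhombi if $\mu_j=1$.

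A \emph{cylindric rhombic tableau} of type $\mu$ is a set of up-arrows in the squares, no two in the same column. An \emph{ordered tableau} $\tau$ is such a tableau with the arrows of each row numbered $1,2,\dots$ in some order. We write $\arr(\tau)$ for its number of arrows.
\end{defn}

\begin{defn}[Disorder and cycling]\label{def:dis}
Read the arrows of $\tau$ row by row from the bottom, and within each row in the order of their numbers. Let $\alpha$ be an arrow in column $j$. Its \emph{origin} $i$ is the label of its row if $\alpha$ has number $1$, and the column of the preceding arrow otherwise. Let $\dis(\alpha)$ count the columns with labels among $i+1,i+2,\dots,j-1$ (modulo $n$) that contain no arrow read before $\alpha$. Let $\cyc(\alpha)=\chi(j<i)$, where $\chi$ is $1$ for a true statement and $0$ for a false one. The \emph{disorder} $\dis(\tau)$ and the \emph{cycling} $\cyc(\tau)$ are the sums of these numbers over all arrows.
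\end{defn}

These are the statistics of \cite{CMW}, expressed through the labels. In the language used there, $\dis(\alpha)$ counts the rhombi, free squares and higher-numbered arrows that are met in the row of $\alpha$ on the way to $\alpha$, and $\cyc(\alpha)$ records a crossing of the glued border.

Let $[p]=1+t+\dots+t^{p-1}$ and $[p]!=[1][2]\cdots[p]$. Summing over the ordered tableaux of type $\mu$, we set
\[
\Tab_t(\mu)=\sum_\tau \frac{[r+\ell-\arr(\tau)]!}{[r+\ell]!}\,t^{\dis(\tau)}.
\]

\begin{thm}[{\cite[Theorem 3.17]{CMW}}]\label{thm:asep}
For $0\le t\le1$, the stationary distribution of $\ASEP(k,r,\ell)$ is
\[
\Pr(\mu)=\frac{\Tab_t(\mu)}{\sum_{\nu\in\States(k,r,\ell)}\Tab_t(\nu)}.
\]
\end{thm}

\section{Macdonald polynomials from cylindric rhombic tableaux}

We first fix our conventions for Macdonald polynomials. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and define operators on $\mathbb{Q}(q,t)[x_1,\dots,x_n]$ by
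\begin{gather*}
T_if=tf-\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(f-s_if),\qquad
\omega f=f(qx_n,x_1,\dots,x_{n-1}),\\
Y_i=T_i^{-1}\cdots T_{n-1}^{-1}\,\omega\,T_1\cdots T_{i-1}.
\end{gather*}
We have $(T_i-t)(T_i+1)=0$, and $T_if=tf$ if and only if $s_if=f$. For a partition $\lambda=(\lambda_1,\dots,\lambda_n)$, the nonsymmetric and symmetric Macdonald polynomials $E_\lambda$ and $P_\lambda$ \cite{Cherednik, Macdonald} both contain $x^\lambda$ with coefficient $1$, and are characterized as follows.
\begin{itemize}
\item[(E)] Up to a scalar, $E_\lambda$ is the only polynomial $f$ such that, for all $i$,
\[
Y_if=q^{\lambda_i}\,t^{\#\{j<i\,:\,\lambda_j=\lambda_i\}-\#\{j>i\,:\,\lambda_j=\lambda_i\}}f.
\]
\item[(P)] Up to a scalar, $P_\lambda$ is the only symmetric polynomial in the span of the polynomials $T_{i_1}\cdots T_{i_m}E_\lambda$, $m\ge0$.
\end{itemize}
See \cite[Section 2]{Marshall}, where our $E_\lambda$ is written $\hat E_{(\lambda_n,\dots,\lambda_1)}$. Our convention agrees with \cite{CMW, CMW-MLQ}.

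Let $[p]_{qt}=(1-qt^p)/(1-t)$ and $[p]_{qt}!=[1]_{qt}\cdots[p]_{qt}$. For a set $I$ of positions, let $x_I=\prod_{i\in I}x_i$.

\begin{defn}\label{def:wt}
For an ordered tableau $\tau$, let $A(\tau)\subseteq\Pos_0$ be the set of nonempty rows, and let $B(\tau)\subseteq\Pos_2$ be the set of columns that contain the highest-numbered arrow of some row. Put
\begin{align*}
\wt_x(\tau)&=x_{\Pos_1\cup\Pos_2}\;x_{A(\tau)}\;x_{\Pos_2\setminus B(\tau)},\\
\wt_{qt}(\tau)&=\frac{[r+\ell-\arr(\tau)]_{qt}!}{[r+\ell]_{qt}!}\;t^{\dis(\tau)}q^{\cyc(\tau)}.
\end{align*}
Let $\Tab_{qtx}(\mu)$ be the sum of $\wt_{qt}(\tau)\wt_x(\tau)$ over the ordered tableaux of type $\mu$.
\end{defn}

In \cite{CMW} the factor $x_{A(\tau)}$ is attached to the highest-numbered arrows, and $x_{\Pos_2\setminus B(\tau)}$ to the other arrows and the empty square columns. Setting $q=x_1=\dots=x_n=1$ recovers $\Tab_t(\mu)$.

\begin{example}\label{ex:tab}
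Let $\mu=201202$. In row $5$, put arrows numbered $1$ and $2$ in columns $1$ and $4$ respectively. In row $2$, put an arrow in column $6$. The three arrows have origins $5$, $1$, $2$, and each has disorder $1$. Here $A(\tau)=\{2,5\}$ and $B(\tau)=\{4,6\}$, so
\[
\wt_x(\tau)=x_1^2x_2x_3x_4x_5x_6,\qquad
\wt_{qt}(\tau)=\frac{qt}{[4]_{qt}}\cdot\frac{t}{[3]_{qt}}\cdot\frac{t}{[2]_{qt}}.
\]
\end{example}

\begin{thm}[{\cite[Theorem 4.9]{CMW}}]\label{thm:mac}
For $\lambda=2^\ell1^r0^k$ we have
\[
E_\lambda(x_1,\dots,x_n;q,t)=\Tab_{qtx}(\lambda)
\]
and
\[
P_\lambda(x_1,\dots,x_n;q,t)=\sum_{\mu\in\States(k,r,\ell)}\Tab_{qtx}(\mu).
\]
\end{thm}

\section{The parking process}

From now on we take real parameters $0<t<1$ and $0<q\le1$. This loses nothing, as the identities that we prove are between rational functions.

Consider words in the letters $\car,\one,\two$, printed in bold to distinguish them from numbers. Call a word \emph{balanced} if it has as many $\car$'s as $\two$'s. We regard each $\car$ as a car, and each $\one$ or $\two$ as a vacant space on a circular road.

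\begin{defn}[Parking process]
Starting from a balanced word $w$, make moves of the following two kinds until no car is left.
\begin{itemize}
\item Choose a factor $\car\ba$ with $a\in\{1,2\}$, and toss a coin. With probability $t$ the car \emph{passes}, and the factor becomes $\ba\car$. With probability $1-t$ the car \emph{parks}, and the factor is deleted.
\item If the last letter is $\car$, move it to the front. This move is called a \emph{lap}.
\end{itemize}
The run is a \emph{success} if the final word has no $\two$, that is, if every car parks at a $\two$. Let $L$ be the number of laps, and put
\[
h(w)=\mathbb{E}\bigl[q^{L}\,\chi(\text{success})\bigr].
\]
If $w$ is not balanced, put $h(w)=0$.
\end{defn}

\begin{lemma}\label{lem:abelian}
The process ends almost surely, and $h(w)$ does not depend on the rule by which the next move is chosen.
\end{lemma}

\begin{proof}
Give each space its own sequence of tosses in advance, to be used in turn by the cars that reach it. Almost surely each sequence contains a toss that says ``park''. Fix such sequences. Then the number of moves of the first kind is bounded. So is the number of consecutive laps, because a space remains as long as a car does. Hence runs have bounded length.

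Two different moves that are available at the same moment involve disjoint letters. They can therefore be made in either order, with the same effect on the word, the unused tosses and the number of laps. It follows, by induction on the greatest possible number of remaining moves, that all complete runs have the same final word and the same $L$. Indeed, runs with the same first move agree by induction, and runs with different first moves can each be compared with a run that begins with both.
\end{proof}

Letting one car overtake another does not change the word. So we may drive the cars one at a time, each until it parks. Keep the original position numbers, and suppose that a car sets off from position $i$ when $p$ spaces are vacant. Let $j$ be a vacant space, and let $s$ be the number of vacant spaces among $i+1,\dots,j-1$, read cyclically. The car may make any number $m$ of full circuits before it stops at $j$. The probability that it stops there, weighted by $q$ for each lap, is thus
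\begin{equation}\label{eq:trip}
\sum_{m\ge0}(1-t)\,t^{s+mp}\,q^{\chi(j<i)+m}=\frac{t^s\,q^{\chi(j<i)}}{[p]_{qt}}.
\end{equation}
Successive trips use fresh tosses, so their weights multiply.

\section{The proofs of Theorem \ref{thm:asep} and Theorem \ref{thm:mac}}

The argument has three steps.
\begin{enumerate}
\item The coefficients of $\Tab_{qtx}(\mu)$ are values of $h$ (Lemma \ref{lem:tab}).
\item The function $h$ satisfies two local relations (Lemma \ref{lem:rel}).
\item These relations give the balance equations of the ASEP (Section \ref{sec:asep}) and the conditions (E) and (P) (Section \ref{sec:mac}).
\end{enumerate}

\subsection{Tableaux as records of the parking process}

Extend $h$ linearly to noncommutative polynomials in $\car,\one,\two$, treating the $x_i$ as scalars. Put $\eps_0=\eps_2=1$ and $\eps_1=0$, and define $X_a(x)=x\,\ba+\eps_ax^a$. Explicitly,
\[
X_0(x)=x\,\car+1,\qquad X_1(x)=x\,\one,\qquad X_2(x)=x\,\two+x^2.
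\]

\begin{lemma}\label{lem:tab}
For every $\mu\in\{0,1,2\}^n$, we have
\[
\Tab_{qtx}(\mu)=h\bigl(X_{\mu_1}(x_1)\cdots X_{\mu_n}(x_n)\bigr).
\]
\end{lemma}

\begin{proof}
The product has one term for each pair $A\subseteq\Pos_0$, $B\subseteq\Pos_2$. This term is $x_{\Pos_1\cup\Pos_2}\,x_A\,x_{\Pos_2\setminus B}$ times the subword $w$ of $\mu$ in the positions $A\cup B\cup\Pos_1$. By Definition \ref{def:wt}, it suffices to show that
\begin{equation}\label{eq:coeff}
h(w)=\sum_{\tau\,:\,A(\tau)=A,\ B(\tau)=B}\wt_{qt}(\tau).
\end{equation}
We may assume $|A|=|B|$, since otherwise both sides vanish.

Leave the letters of $w$ at their positions in $\mu$, and put a \emph{decoy} at each position of $\Pos_2\setminus B$. Like a space, a decoy stops an arriving car with probability $1-t$, and disappears when it does so. But a car stopped by a decoy drives on at once. The decoys therefore affect neither where the cars park nor how many laps they make, and we may compute $h(w)$ with the decoys present.

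Drive the cars one at a time, in decreasing order of position. When the car from $i$ makes its $m$th stop, at position $j$, put an arrow numbered $m$ in row $i$ and column $j$. In a successful run each car stops at some decoys and then parks in $B$, and no position is used twice. So the records of successful runs are exactly the tableaux in \eqref{eq:coeff}.

The trip that produces an arrow $\alpha$ starts at the origin of $\alpha$. The spaces and decoys present at that time are the columns with no arrow read before $\alpha$. If there are $p$ of them, then by \eqref{eq:trip} the trip has weight $t^{\dis(\alpha)}q^{\cyc(\alpha)}/[p]_{qt}$. Since $p$ starts at $r+\ell$ and drops by one at each stop, the product of these weights is $\wt_{qt}(\tau)$.
\end{proof}

\begin{example}
In Example \ref{ex:tab}, the car from $5$ stops at the decoy at $1$ and parks at $4$. The car from $2$ then parks at $6$. These three trips give the three factors of $\wt_{qt}(\tau)$.
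\end{example}

\subsection{Relations for the parking process}

\begin{lemma}\label{lem:rel}
For all words $u,v$ and all $a,b,c\in\{0,1,2\}$ with $a>b$,
\begin{align}
h(u\,\bb\ba\,v)&=t\,h(u\,\ba\bb\,v)+(1-t)\,\eps_a\eps_b\,h(uv),\label{eq:swap}\\
h(\bc\,u)&=q^{c-1}\,h(u\,\bc).\label{eq:rot}
\end{align}
\end{lemma}

\begin{proof}
We may assume that the word on the left is balanced, since otherwise every term vanishes. By Lemma \ref{lem:abelian} we are free to choose the first move. Making it at the factor $\car\ba$ gives \eqref{eq:swap} for $b=0$, because parking at a $\one$ rules out success. Starting with a lap gives $h(u\,\car)=q\,h(\car\,u)$, which is \eqref{eq:rot} for $c=0$.

For the other cases, drive the cars one at a time in a fixed order. Then $h$ is a sum, over the bijections from the cars to the $\two$'s, of products of factors \eqref{eq:trip}. Replacing $\two\one$ by $\one\two$ changes just one factor of each product: for the car that parks at this $\two$, the number $s$ increases by one. This gives \eqref{eq:swap} for $(a,b)=(2,1)$. Moving a final space $\bc$ to the front preserves the cyclic order, so it changes only the factor of a car that parks there, for which $\chi(j<i)$ goes from $0$ to $1$. There is one such car if $c=2$ and none if $c=1$. This gives \eqref{eq:rot}.
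\end{proof}

Write $U\equiv V$ if $h(uUv)=h(uVv)$ for all words $u,v$. Then \eqref{eq:swap} reads
\begin{equation}\label{eq:osc}
\bb\ba\equiv t\,\ba\bb+(1-t)\eps_a\eps_b\qquad(a>b),
\end{equation}
and \eqref{eq:rot} gives, for every $U$,
\begin{equation}\label{eq:Xrot}
h\bigl(X_c(qx)\,U\bigr)=q^c\,h\bigl(U\,X_c(x)\bigr).
\end{equation}

\subsection{The stationary distribution}\label{sec:asep}

\begin{proof}[Proof of Theorem \ref{thm:asep}]
Set $q=1$ and $X_a=X_a(1)=\ba+\eps_a$. For $a>b$, relation \eqref{eq:osc} gives
\[
X_bX_a-tX_aX_b\equiv(1-t)(\eps_aX_b+\eps_bX_a),
\]
and here $\eps_a=a-1$ and $\eps_b=1-b$. Thus
\[
\rho(b,a)X_bX_a-\rho(a,b)X_aX_b\equiv(1-t)\bigl((a-1)X_b-(b-1)X_a\bigr).
\]
Both sides are antisymmetric in $a$ and $b$, so this holds for all $a,b$.

Give each state $\nu$ the mass $\Tab_t(\nu)$. Fix $\mu$, and let $g_i=(\mu_i-1)\Tab_t(\mu^{(i)})$, where $\mu^{(i)}$ is $\mu$ with its $i$th letter deleted. By Lemma \ref{lem:tab}, the last relation with $(a,b)=(\mu_i,\mu_{i+1})$ says that the net flow into $\mu$ due to exchanges at sites $i,i+1$ is
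\[
\frac{1-t}{n}\,(g_i-g_{i+1}).
\]
This holds for $i=n$ too, because $\Tab_t$ is invariant under rotation by \eqref{eq:Xrot}. The sum over $i$ is zero, so $\Tab_t$ is stationary. By continuity it is also stationary at $t=0$ and $t=1$.

Finally, the empty tableau shows that $\Tab_t(\mu)\ge1$, so no state is transient. Each exchange of neighbors is allowed in at least one direction, and these exchanges connect all states. Hence the chain is irreducible and its stationary distribution is unique.
\end{proof}

\subsection{The Macdonald polynomials}\label{sec:mac}

\begin{proof}[Proof of Theorem \ref{thm:mac}]
Write $F_\mu=\Tab_{qtx}(\mu)$, $x=x_i$ and $y=x_{i+1}$. The operator $T_i$ acts by
\[
xy\mapsto txy,\qquad x\mapsto y,\qquad x^2y\mapsto xy^2,\qquad x^2\mapsto y^2+(1-t)xy.
\]
If $a>b$, then $X_a(x)X_b(y)=(x\ba+\eps_ax^2)(y\bb+\eps_b)$, so by \eqref{eq:osc},
\begin{align*}
T_i\bigl(X_a(x)X_b(y)\bigr)
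&=xy\bigl(t\,\ba\bb+(1-t)\eps_a\eps_b\bigr)+\eps_b\,y\,\ba+\eps_a\,xy^2\,\bb+\eps_a\eps_b\,y^2\\
&\equiv(x\bb+\eps_b)(y\ba+\eps_ay^2)=X_b(x)X_a(y).
\end{align*}
Also $X_a(x)X_a(y)$ is symmetric in $x$ and $y$. Together with Lemma \ref{lem:tab} and \eqref{eq:Xrot}, this shows that
\begin{equation}\label{eq:qkz}
T_iF_\mu=\begin{cases}F_{s_i\mu}&\text{if }\mu_i>\mu_{i+1},\\ tF_\mu&\text{if }\mu_i=\mu_{i+1},\end{cases}
\qquad\quad
\omega F_\mu=q^{\mu_1}F_{\mu_2\dots\mu_n\mu_1}.
\end{equation}
These identities hold for an open set of parameters, and hence over $\mathbb{Q}(q,t)$.

Now apply $Y_i$ to $F_\lambda$, using \eqref{eq:qkz}. The operators $T_{i-1},\dots,T_1$ carry the letter $\lambda_i$ to the front, with a factor $t$ for each equal letter passed. Then $\omega$ carries it to the end, with a factor $q^{\lambda_i}$. Then $T_{n-1}^{-1},\dots,T_i^{-1}$ return it to position $i$, with a factor $t^{-1}$ for each equal letter passed. By (E), $F_\lambda$ is a multiple of $E_\lambda$.

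Next let $G=\sum_\mu F_\mu$, summed over $\States(k,r,\ell)$. By \eqref{eq:qkz}, each $F_\mu$ is obtained from $F_\lambda$ by applying operators $T_j$. For fixed $i$, the sum $G$ consists of terms $F_\mu$ with $\mu_i=\mu_{i+1}$ and terms $(1+T_i)F_\mu$ with $\mu_i>\mu_{i+1}$. All of these are annihilated by $T_i-t$. So $G$ is symmetric, and by (P) it is a multiple of $P_\lambda$.

The empty tableau of type $\mu$ has weight $x^\mu$, and the $x$-weight of any other tableau has fewer than $\ell$ squared variables. Hence $x^\lambda$ has coefficient $1$ in both $F_\lambda$ and $G$. Therefore $F_\lambda=E_\lambda$ and $G=P_\lambda$.
\end{proof}

\end{document}
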